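# An elementary proof of the instability threshold for a nonlocal reaction–diffusion system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breden, Payan, Reisch and Tang gave a computer-assisted proof that the zero state of a nonlocal reaction–diffusion system loses stability at a threshold $\delta^*\in[2.428,2.46]$, and has a single unstable eigenvalue for $\delta^*<\delta\le4$. We give a short proof that can be checked by hand. It uses a scalar characteristic equation and one inequality derived from Parseval's identity. It also yields a formula for $\delta^*$ and removes the restriction $\delta\le 4$.

## 1. The result

Let
$$
\Omega=(0,2),\qquad \Omega_1=\Big(\frac\pi4,\frac\pi2\Big),\qquad \Omega_2=\Big(\frac\pi5,\frac\pi2+\frac14\Big),
$$
so that $\Omega_1\subset\Omega_2\subset\Omega$. For $\delta\ge0$, consider the system
$$
u_t=u_{xx}-3u+2v-u^3,\qquad
v_t=v_{xx}+3u-3v+\frac{\delta}{|\Omega_1|}\mathbf 1_{\Omega_1}\int_{\Omega_2}u
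$$
on $\Omega$, with homogeneous Neumann conditions. Its linearization at $(0,0)$ is
$$
L_\delta(u,v)=\Big(u''-3u+2v,\ \ v''+3u-3v+\frac{\delta}{|\Omega_1|}\mathbf 1_{\Omega_1}\int_{\Omega_2}u\Big).
$$
This operator acts in $L^2(\Omega;\mathbb C)^2$, on pairs of $H^2$ functions satisfying the Neumann conditions.

Being a bounded perturbation of the Neumann Laplacian, $L_\delta$ has compact resolvent and generates an analytic semigroup. In particular, its spectrum consists of eigenvalues. As in [1], the state $(0,0)$ is *linearly stable* if all eigenvalues have negative real part. It is *linearly unstable* if some eigenvalue has positive real part.

**Theorem.** *There is a number $\delta^*\in(2.43,\,2.46)$, given by formula (7) below, with the following properties.*

1. *If $0\le\delta<\delta^*$, every eigenvalue of $L_\delta$ has negative real part.*
2. *If $\delta\ge\delta^*$, exactly one eigenvalue of $L_\delta$ has nonnegative real part. It is real and algebraically simple. It is zero when $\delta=\delta^*$ and positive when $\delta>\delta^*$.*

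### Previous work

Breden, Payan, Reisch and Tang [1, Theorem 1.1] proved that, for some $\delta^*\in[2.428,2.46]$, the zero state is linearly stable for $\delta\in[0,\delta^*)$ and has a single unstable eigenvalue for $\delta\in(\delta^*,4]$. To my knowledge, theirs is the only previous proof.

That proof uses a Gershgorin theorem for infinite matrices, two changes of basis, and interval arithmetic with $100\times100$ matrices on $1000$ parameter intervals. Near the threshold it adds a Newton–Kantorovich argument and a validated bound on the derivative of the leading eigenvalue. The authors report numerical evidence that there is a single unstable eigenvalue for every $\delta>\delta^*$, but leave this unproved [1, Remark 1.2].

### What is new

The theorem above contains [1, Theorem 1.1] and proves the suggested extension to all $\delta>\delta^*$. The proof uses no result from [1] and no computer. All values of $\delta$ are treated at once. Numerical work enters only in locating $\delta^*$, which takes eight sine values to three decimals.

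Two ingredients are classical. The first is the reduction of a rank-one perturbation to a scalar equation. This is the Weinstein–Aronszajn method [2, Chapter IV, §6]; see [3, 4] for its use in nonlocal diffusion problems. The second is taking the imaginary part of that equation to show that its roots are real, which is standard when all its weights have one sign. Our weights have both signs, and Lemma 1 takes the place of that hypothesis. Both steps are proved in full below.

## 2. The characteristic function

The Neumann eigenfunctions $\varphi_0=1/\sqrt2$ and $\varphi_k=\cos(k\pi x/2)$, $k\ge1$, form an orthonormal basis of $L^2(\Omega)$. They satisfy $-\varphi_k''=\mu_k\varphi_k$ with $\mu_k=k^2\pi^2/4$. Put
$$
f_k=\int_{\Omega_1}\varphi_k,\qquad g_k=\int_{\Omega_2}\varphi_k,\qquad c_k=f_kg_k .
$$

Write $m_1=|\Omega_1|=\pi/4>3/4$ and $m_2=|\Omega_2|=3\pi/10+1/4\in(1,2)$. Parseval's identity gives
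$$
\sum_{k\ge1}f_k^2=m_1-\frac{m_1^2}2\le\frac12,\qquad
\sum_{k\ge1}g_k^2=m_2-\frac{m_2^2}2\le\frac12,\qquad
\sum_{k\ge0}c_k=|\Omega_1\cap\Omega_2|=m_1 .
$$
Hence, using Cauchy–Schwarz for the last inequality,
$$
c_0=\frac{m_1m_2}{2}>\frac38,\qquad \sum_{k\ge1}c_k\ge0,\qquad \sum_{k\ge1}|c_k|\le\frac12. \tag{1}
$$

**Lemma 1.** *If $t_0>0$ and $-t_0/2\le t_k\le t_0$ for all $k$, then $\sum_{k\ge0}c_kt_k>0$.*

*Proof.* We have $|t_k-t_0/4|\le 3t_0/4$. So by (1),
$$
\sum_{k\ge0}c_kt_k=c_0t_0+\frac{t_0}4\sum_{k\ge1}c_k+\sum_{k\ge1}c_k\Big(t_k-\frac{t_0}4\Big)\ge\Big(c_0-\frac38\Big)t_0>0. \qquad\square
$$

From now on, $\operatorname{Re}\lambda\ge0$. Define
$$
s_k=\lambda+3+\mu_k,\qquad p_k=p_k(\lambda)=s_k^2-6,\qquad F(\lambda)=\sum_{k\ge0}\frac{c_k}{p_k(\lambda)} .
$$
The factorization $p_k=(s_k-\sqrt6)(s_k+\sqrt6)$ gives $|p_k|\ge(3+\mu_k)^2-6\ge3$. It follows that $|s_k|^2\le|p_k|+6\le|p_k|^2$. Therefore the series for $F$ and for
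$$
F'(\lambda)=-2\sum_{k\ge0}\frac{c_ks_k}{p_k^2}
$$
converge absolutely and uniformly on the closed right half-plane.

**Lemma 2.** *Let $\operatorname{Re}\lambda\ge0$ and $\kappa=2\delta/|\Omega_1|=8\delta/\pi$. Then $\lambda$ is an eigenvalue of $L_\delta$ if and only if $\kappa F(\lambda)=1$. Such an eigenvalue is algebraically simple if $F'(\lambda)\ne0$.*

*Proof.* Use subscripts for coefficients in the basis $(\varphi_k)$, and let $\ell(u)=\int_{\Omega_2}u=\sum_k g_ku_k$. Solving the first component for $v$ and substituting into the second shows that $(L_\delta-\lambda)(u,v)=(y,z)$ is equivalent to
$$
2v_k=s_ku_k+y_k,\qquad p_ku_k=\kappa f_k\,\ell(u)-s_ky_k-2z_k\qquad(k\ge0). \tag{2}
$$
Multiplying the second equation by $g_k/p_k$ and summing gives
$$
\big(\kappa F(\lambda)-1\big)\,\ell(u)=\sum_{k\ge0}\frac{g_k(s_ky_k+2z_k)}{p_k}. \tag{3}
$$

Let $e$ be the pair of functions with coefficients $\big(f_k/p_k,\ s_kf_k/(2p_k)\big)$. These remain square-summable after multiplication by $\mu_k$, so $e$ lies in the domain of $L_\delta$. Also $e\ne0$, since $f_0\neq0$.

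Take $y=z=0$. By (2), every eigenvector $(u,v)$ equals $\kappa\ell(u)\,e$. Thus $\ell(u)\ne0$, and (3) gives $\kappa F(\lambda)=1$. Conversely, $\ell$ takes the value $F(\lambda)$ on the first component of $e$. So if $\kappa F(\lambda)=1$, then $e$ satisfies (2) and spans the eigenspace.

If this eigenvalue is not algebraically simple, then $(L_\delta-\lambda)(u,v)=e$ has a solution. Equation (3) with $(y,z)=e$ then reads
$$
0=2\sum_{k\ge0} \frac{c_ks_k}{p_k^2}=-F'(\lambda).\qquad\square
$$

**Lemma 3.**

*(a) On $[0,\infty)$ we have $F>0$ and $F'<0$, and $F(\lambda)\to0$ as $\lambda\to+\infty$.*

*(b) If $\operatorname{Re}\lambda\ge0$ and $F(\lambda)$ is a positive real number, then $\lambda$ is real.*

*Proof.* We apply Lemma 1 twice.

First, write $p_0/p_k=\zeta_+\zeta_-$, where
$$
\zeta_\pm=\frac{w_\pm}{w_\pm+\mu_k},\qquad w_\pm=\lambda+3\pm\sqrt6 .
$$
Since $\operatorname{Re}w_\pm>0$,
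$$
\Big|\zeta_\pm-\frac12\Big|=\frac{|w_\pm-\mu_k|}{2|w_\pm+\mu_k|}\le\frac12 .
$$
So $\operatorname{Re}\zeta_\pm\ge0$, $|\operatorname{Im}\zeta_\pm|\le\frac12$ and $|\zeta_\pm|\le1$. These bounds give $-\frac14\le\operatorname{Re}(\zeta_+\zeta_-)\le1$. Lemma 1 with $t_k=\operatorname{Re}(p_0/p_k)$ now yields
$$
\operatorname{Re}\big(p_0(\lambda)F(\lambda)\big)>0. \tag{4}
$$

Second, put $\sigma_k=\operatorname{Re}s_k$ and $\eta=\operatorname{Im}\lambda$. Then $p_k=\sigma_k^2-\eta^2-6+2i\eta\sigma_k$, so
$$
\frac{|p_k|^2}{\sigma_k}=\sigma_k\left[\Big(\sigma_k-\frac{\eta^2+6}{\sigma_k}\Big)^2+4\eta^2\right].
$$
The numbers $\sigma_k$ are positive and increasing. If $\operatorname{Re}p_0>0$, the expression in round brackets is positive at $k=0$ and increases with $k$. In that case $t_k=\sigma_k/|p_k|^2$ is positive and decreasing, and Lemma 1 yields
$$
D(\lambda):=\sum_{k\ge0}\frac{c_k\sigma_k}{|p_k|^2}>0\qquad\text{whenever }\operatorname{Re}p_0(\lambda)>0. \tag{5}
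$$

(a) For real $\lambda\ge0$ we have $p_0>0$. Hence $F>0$ by (4), and $F'=-2D<0$ by (5). Also $F(\lambda)\le p_0(\lambda)^{-1}\sum_k|c_k|\to0$.

(b) If $F(\lambda)>0$, then $\operatorname{Re}p_0>0$ by (4), so $D(\lambda)>0$ by (5). But $0=\operatorname{Im}F(\lambda)=-2\eta D(\lambda)$. Hence $\eta=0$. $\square$

## 3. Proof of the theorem

### The eigenvalue count

For $\delta=0$, Lemma 2 shows that no eigenvalue has $\operatorname{Re}\lambda\ge0$. For $\delta>0$, Lemmas 2 and 3(b) show that the eigenvalues with $\operatorname{Re}\lambda\ge0$ are exactly the solutions of
$$
F(\lambda)=\frac{\pi}{8\delta},\qquad \lambda\in[0,\infty). \tag{6}
$$
By Lemma 3(a), $F$ is a decreasing bijection from $[0,\infty)$ onto $(0,F(0)]$. Set
$$
\boxed{\ \delta^*=\frac{\pi}{8F(0)}=\frac\pi8\left(\sum_{k\ge0}\frac{c_k}{(3+\mu_k)^2-6}\right)^{-1}.\ } \tag{7}
$$
Then (6) has no solution if $\delta<\delta^*$. Its only solution is $0$ if $\delta=\delta^*$. It has exactly one solution, which is positive, if $\delta>\delta^*$. Since $F'<0$ on $[0,\infty)$, the eigenvalue is algebraically simple by Lemma 2. This proves statements 1 and 2.

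### The location of $\delta^*$

Three terms of the series suffice. Since $p_3(0)>625$, (1) gives
$$
\Big|\sum_{k\ge3}\frac{c_k}{p_k(0)}\Big|<\frac{1/2}{625}=0.0008 .
$$
The term $k=0$ is
$$
\frac{c_0}{3}=\frac{\pi(6\pi+5)}{480}\in(0.15609,\ 0.15610).
$$
For $k\ge1$, integrating the cosines gives
$$
\mu_kc_k=\Big[\sin\frac{k\pi x}2\Big]_{\pi/4}^{\pi/2}\cdot\Big[\sin\frac{k\pi x}2\Big]_{\pi/5}^{\pi/2+1/4}.
$$
The values needed for $k=1,2$ are listed below, together with their reduced angles.

| $x$ | $\sin(\pi x/2)$ | $\sin(\pi x)$ |
|---|---|---|
| $\pi/4$ | $\cos 0.3371\approx0.944$ | $\sin0.6742\approx0.624$ |
| $\pi/2$ | $\sin0.6742\approx0.624$ | $-\cos0.2224\approx-0.975$ |
| $\pi/5$ | $\cos0.5838\approx0.834$ | $\cos0.4031\approx0.920$ |
| $\pi/2+1/4$ | $\sin0.2815\approx0.278$ | $-\sin0.5630\approx-0.534$ |

Each value is correct to within $0.001$. Indeed, the angles, computed from $\pi=3.141592\ldots$, are correct to within $0.0001$. The Taylor polynomials $t-t^3/6+t^5/120$ and $1-t^2/2+t^4/24$ have error below $0.7^6/720<0.0002$ at these angles. Rounding adds at most $0.0005$. Consequently
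$$
\begin{aligned}
\mu_1c_1&=(0.320\pm0.002)(0.556\pm0.002)\in(0.176,\ 0.180),\\
\mu_2c_2&=(1.599\pm0.002)(1.454\pm0.002)\in(2.31,\ 2.34).
\end{aligned}
$$
Dividing by $\mu_1p_1(0)\in(58.9,\,59)$ and $\mu_2p_2(0)\in(1570,\,1580)$ respectively, we get
$$
\frac{c_1}{p_1(0)}\in(0.00298,\ 0.00306),\qquad \frac{c_2}{p_2(0)}\in(0.00146,\ 0.00150).
$$
Adding the three terms and the tail gives $0.1597<F(0)<0.1615$. Therefore
$$
2.43<\frac{3.141}{8\cdot0.1615}<\delta^*<\frac{3.142}{8\cdot0.1597}<2.46 .
$$
This completes the proof. $\blacksquare$

**Remark on scope.** The proof relies on the nonlocal term having rank one. The computational method of [1] also applies to more general kernels, about which we make no claim.
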